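\documentclass[notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Polynomial Milnor fibrations for all fibred links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every fibred link is the nodal set, on all sufficiently small three-spheres, of a polynomial map $f:\RR^4\to\CC$ whose argument is a fibration of the link complement. The singularity of $f$ at the origin is weakly isolated. This was previously known for special families, such as certain lemniscate links and closures of squares of homogeneous braids. We need no assumption on symmetries or braid representatives. We do not show that the singularity can be made isolated, which is the conjecture of Benedetti and Shiota.
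\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A complex field in three dimensions carries two kinds of topological information: its nodal lines, which may be knotted, and the surfaces of constant phase which span them. In the best case the phase has no critical points and fibres the complement of the nodal link. Brauner's polynomials $u^p-v^q$ have this property on every small sphere about the origin of $\CC^2$, and by Milnor's theorem so does every complex polynomial with an isolated singularity \cite{milnor}. Only certain iterated torus links arise in this way, so it is natural to allow real polynomials.

Bode, Dennis, Foster and King \cite{bdfk} constructed polynomials vanishing on the lemniscate knots. They proved that the argument is a fibration on the unit sphere, provided that an auxiliary loop of polynomials has no phase-critical points. Separately, they realised lemniscate links around \emph{weakly isolated} singularities, meaning that near the origin the Jacobian has full rank at all other points of the nodal set. Every link occurs around a weakly isolated singularity, by Akbulut and King \cite{ak}, and the polynomial can be taken to be semiholomorphic \cite{bodeak}.

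Much less is known if $\arg f$ must also be a fibration on all small spheres, which is called the \emph{strong Milnor condition} \cite{seade}. It has been achieved for closures of squares of homogeneous braids \cite{bodesq} and for links coming from functions $f\overline g$ \cite{ps}. A related problem is the conjecture of Benedetti and Shiota \cite{bs} that every fibred link is the link of an \emph{isolated} singularity. They proved a version of this up to blowing up. The conjecture is known for links with a suitable odd symmetry \cite{looijenga}, for closures of T-homogeneous braids \cite{bodet}, and for some further families \cite{bodeii}. Each of these polynomial constructions needs a symmetry or a special presentation of the link. We remove all such hypotheses from the problem of polynomial fibrations.

\begin{theorem}\label{main}
For every fibred link $L\subset S^3$ there is a polynomial map $f:\RR^4\to\CC$, with $f(0)=0$ and $df(0)=0$, such that on every sphere $S^3_\rho$ of sufficiently small radius $\rho$:
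\begin{enumerate}
\item[(i)] $0$ is a regular value of $f|_{S^3_\rho}$, and its preimage is isotopic to $L$;
\item[(ii)] $\arg f$ has no critical points on the complement of this link.
\end{enumerate}
Hence a link is the link of a weakly isolated singularity satisfying the strong Milnor condition if and only if it is fibred.
\end{theorem}

On a single sphere this would follow from Weierstrass approximation. The difficulty is to treat all small spheres at once. The lowest-order part of a polynomial is even or odd, whereas a general fibred link has no symmetry, so the asymmetry has to be hidden in layers which become thin as $\rho\to0$. Thin neighbourhoods play a similar role in \cite{ak}.

We write $f=a+\rmi b$ up to a positive factor. We fix an explicit symmetric function $a$ which vanishes on a Heegaard surface, start from $b=-1$, and add thin ridges to $b$. A ridge along an arbitrary surface is not algebraic, but a suitable collection of parallel copies of it is. We cut all but one of these copies along an algebraic curve, after which they have no topological effect. The ridges are used first to perform handle slides, and then to create the page of $L$.

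Section \ref{sec:heegaard} contains the topology of Heegaard diagrams that we need. Section \ref{sec:regular} sets up the algebraic framework and states the theorem on ridges. Theorem \ref{main} is proved in Section \ref{sec:fibration}, and Section \ref{sec:discussion} discusses what remains open. Two technical proofs are given in the Appendix.

\section{Heegaard diagrams with marked points}\label{sec:heegaard}

A \emph{marked function} on a three-sphere is a Morse function $h$ with regular value $0$, together with a link $Z_0\cup\dots\cup Z_n$, subject to the following conditions. The critical points of $h$ in $V_+=\{h\ge0\}$ are a maximum $p_0$ and points $p_1,\dots,p_n$ of index $2$. Those of $-h$ in $V_-=\{h\le0\}$ are $\bar p_0,\dots,\bar p_n$, of the same kinds. The circle $Z_i$ passes through $p_i$ and $\bar p_i$, and these are the only critical points of $h|_{Z_i}$, both nondegenerate. We call $p_i$ and $\bar p_i$ \emph{saddles} if $i\ge1$.

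Thus $\Sigma=\{h=0\}$ is a Heegaard surface of genus $n$, and $Z_i$ meets it in two \emph{marked points} $m_i^\pm$. Two marked functions are \emph{conjugate} if they differ by a diffeomorphism respecting the labelled links and an increasing reparametrisation of the target fixing $0$.

A \emph{system} for $V_+$ is a list $\alpha=(\alpha_1,\dots,\alpha_n)$ of disjoint curves in $\Sigma$, bounding discs which cut $V_+$ into a ball, such that $m_i^\pm\in\alpha_i$ and no curve contains $m_0^\pm$. We write $\alpha\sim\alpha'$ if two systems are related by isotopies fixing the marked points and by handle slides whose bands avoid them.

We say that $h$ \emph{carries} $\alpha$ if the $\alpha_i$ bound the descending discs of the $p_i$ for some gradient-like field tangent to the link. Equivalently, they bound disjoint discs $D_i\supset Z_i\cap V_+$, missing $Z_0$, such that the only critical point of $h|_{D_i}$ is a nondegenerate maximum at $p_i$. The same definitions apply to $V_-$ and $-h$.

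The following are standard facts of handle theory \cite{hcob}. The link meets each level in finitely many points, which are kept fixed in the usual arguments.
\begin{enumerate}
\item[(M1)] If $h$ carries $\alpha$, it carries every isotopic system. If $|h(p_i)|>|h(p_j)|$, it also carries every slide of $\alpha_i$ over $\alpha_j$. Along a generic path of functions and fields, the system changes by isotopies and by a slide of $\alpha_i$ over $\alpha_j$ whenever a trajectory descends from $p_i$ to $p_j$.
\item[(M2)] Two marked functions which carry the same systems on both sides, and whose critical values have the same order, are conjugate.
\end{enumerate}

Without marked points, any two systems for a handlebody are related by slides \cite{os}. This includes relabellings, since three slides in a pair of pants exchange two curves. With marked points we need a correction by braids.

Let $n\ge2$. We regard the pure braid group $\mathcal P$ of the marked points as the group of mapping classes of $\Sigma$ which fix them and become trivial when they are forgotten. Recording the loop traced by each marked point $e$ gives a surjection $\tr:\mathcal P\to\prod_e\pi_1(\Sigma,e)$. Its kernel is generated by conjugates of full twists of two strands \cite{goldberg}.

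\begin{lemma}\label{braid}
Let $\alpha,\alpha'$ be systems for $V_+$ and let $\beta,\beta'$ be systems for $V_-$. Then there are $g\in\mathcal P$ and $\kappa\in\ker\tr$ with $g\alpha'\sim\alpha$ and $g\beta'\sim\kappa\beta$.
\end{lemma}

\begin{proof}
Suppose that two systems become equivalent when all marked points, except possibly one point $e$, are forgotten. Perform the moves while dragging the forgotten points along. At the end, return them to their places along their curves, or within the connected complement of the curves. This shows that the systems are equivalent after applying a braid whose trace at $e$ is trivial. In particular there are $g_1,g_2\in\mathcal P$ with $g_1\alpha'\sim\alpha$ and $g_2\beta'\sim\beta$.

Let $G=\tr\{g:g\alpha\sim\alpha\}$. This group depends only on the class of $\alpha$. We claim that it contains the kernel $N_+$ of $\pi_1(\Sigma,e)\to\pi_1(V_+,e)$ in every factor.

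We first show that $G$ projects onto each factor. By the first paragraph we may forget all points but $e$. Choose $i$ such that $e\notin\alpha_j$ for all $j\ne i$, and compress these $\alpha_j$ to obtain a torus. On a torus with one marked point, pushing that point is isotopically trivial, and an isotopy of $\alpha_i$ across a compression disc is a slide (compare \cite{os}). So pushing $e$ along any loop that misses the $\alpha_j$, $j\neq i$, preserves the class of $\alpha$. Now apply this after sliding $\alpha_j$ over $\alpha_i$. We obtain a loop which crosses the old $\alpha_j$ once and misses the $\alpha_l$ with $l\ne i,j$. Together these loops generate $\pi_1(\Sigma,e)$.

It follows that $G\cap\pi_1(\Sigma,e)$ is normal in $\pi_1(\Sigma,e)$. If $e\notin\alpha_j$, push $e$ around a curve parallel to $\alpha_j$, reached along an arc which misses the other curves and marked points. This push becomes trivial on compressing $\alpha_j$, so it changes $\alpha$ by slides. Hence the normal subgroup contains $\alpha_j$. If $e\in\alpha_i$, it also contains the slide of some $\alpha_j$ over $\alpha_i$, and therefore $\alpha_i$. This proves the claim, and the same holds for $\beta$ and $N_-$.

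Since $S^3$ is simply connected, $N_-N_+=\pi_1(\Sigma,e)$. We can therefore choose $g_\pm\in\mathcal P$ with $g_+\alpha\sim\alpha$, $g_-\beta\sim\beta$ and $\tr(g_+g_1)=\tr(g_-g_2)$. Put $g=g_+g_1$ and $\kappa=g(g_-g_2)^{-1}$.
\end{proof}

\section{Regular functions on small spheres}\label{sec:regular}

Let $R$ be the real closed field of algebraic Puiseux series in a positive infinitesimal $t$, and let
\[
S=\{x\in R^4:|x|^2=t\}.
\]
A semialgebraic object on $S$ is the same as a semialgebraic family of objects on the real spheres $|x|^2=t$, for small $t>0$. Topological statements refer to these real spheres. All semialgebraic data are of class $C^r$ for some large finite $r$. Estimates are taken in $R$, so that ``small'' means smaller than any prescribed positive element of $R$. We use the standard results of \cite{bcr} freely.

Let $K\subset R$ be the subfield of series whose exponents have odd denominators. It contains arbitrarily small positive elements. Its proper finite extensions in $R$ are the fields $K(t^{1/2^j})$. Each has exactly one other $K$-embedding in $R$, which changes the sign of $t^{1/2^j}$ and fixes every smaller such field.

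A function on $S$ is \emph{regular} if it is a quotient of polynomials over $K$ whose denominator has no zero on $S$. The regular functions form a Noetherian ring $\mathcal A$. Its maximal ideals correspond to the pairs of conjugate points of $S$.

Suppose that $0$ is a regular value of $a$, and put $\Sigma=\{a=0\}$. We call $x$ a \emph{singular point} of the pair $(a,b)$ if $b-ca$ and its differential both vanish at $x$ for some constant $c$. Off $\Sigma$, these are the critical points of
\[
k=b/|a|.
\]
The same definition applies on any submanifold transverse to $\Sigma$. The pair has no singular points exactly when $a+\rmi b$ has regular value $0$ and its argument has no critical points.

\begin{lemma}\label{poly}
If $a,b\in\mathcal A$ and $(a,b)$ has no singular points, then the conclusion of Theorem \ref{main} holds for the link $\{a=b=0\}$.
\end{lemma}

\begin{proof}
Multiply $a+\rmi b$ by a positive common denominator. Approximate the coefficients by Laurent polynomials in $t^{1/l}$, with $l$ odd, and multiply by a large power of $t$. Then substitute $|x|^{l-1}x$ for $x$ and $|x|^2$ for $t^{1/l}$. The result is a polynomial, and the substitution maps $S^3_\rho$ onto $S^3_{\rho^l}$ by a dilation.
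\end{proof}

A \emph{strip} along $Z_i$, for $i\ge1$, is a germ of two-sided surface containing $Z_i$ on which $h$ has indefinite Hessian at both saddles. The next lemma lets us carry constructions from one real sphere to $S$.

\begin{lemma}\label{trivial}
Consider a semialgebraic family of marked functions with strips, over an interval, whose critical values keep the same order. Then its members are conjugate to a fixed member by a semialgebraic family of conjugacies respecting the strips. Moreover, two semialgebraic marked functions with strips which are smoothly conjugate are semialgebraically conjugate.
\end{lemma}

The proof is in the Appendix. Our main tool raises $b$ by a prescribed amount $H$ along a prescribed surface $W$. The surface and the amount need only be algebraic near a curve $Z$.

Fix $a,b\in\mathcal A$, and assume that the singular points of $(a,b)$ are nondegenerate critical points of $k$. We are given the following data.
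\begin{itemize}
\item A link $Z$, transverse to $\Sigma$, which is the zero set of a function $w\in\mathcal A$, $w\geq0$, with nondegenerate normal Hessian.
\item A closed surface $W=\{\nu=0\}$ containing $Z$ and transverse to $\Sigma$. Here $\nu$ is semialgebraic, has regular value $0$, and equals some $\nu_0\in\mathcal A$ near $Z$.
\item A semialgebraic function $H\ge0$ on $W$, which near $Z$ equals some $H_0\in\mathcal A$ that is positive on $Z$.
\end{itemize}
Let $P$ be the set of singular points of $(a,b)$ lying on $W$. We assume that $P$ is also the singular set of $(a,b)|_Z$, and the set of singular points of $(a,b)|_W$ in $\supp H$. At each point of $P$, we assume that the Hessian of $k$ has signature $(+,-,-)$, is negative on $TZ$, and is indefinite on $TW$.

\begin{theorem}\label{ridge}
\begin{enumerate}
\item[(I)] Suppose that $(a,b+H)|_Z$ has no singular points, and that $(a,b+H)|_W$ has none in $\supp H$. Then there is $b'\in\mathcal A$ such that the singular points of $(a,b')$ are those of $(a,b)$ outside $P$.
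\item[(II)] Suppose that $H_0=-\gamma b$ for a constant $0<\gamma<1$, and that for all $\lambda\in[0,1]$ the singular points of $(a,b+\lambda H)|_W$ in $\supp H$ are those of $P$. Then there is $b'\in\mathcal A$ such that, for all $\lambda\in[0,1]$, the pair $(a,b+\lambda(b'-b))$ has the same singular points as $(a,b)$, all nondegenerate.
\end{enumerate}
In both cases we may require the following, for any $\epsilon>0$.
\begin{enumerate}
\item[(1)] Outside a given neighbourhood of $W$, the difference $b'-b$ has $C^2$ norm less than $\epsilon$. Its $1$-jet vanishes at the singular points outside $P$.
\item[(2)] At points of $Z$, the $2$-jet of $b'-b-H_0$ has norm less than $\epsilon$. Its $1$-jet vanishes on $P$.
\item[(3)] For a given continuous extension $H\geq0$ to $S$, we have $b-\epsilon\le b'\le b+H+\epsilon$. On some surface $\epsilon$-close to $W$ in the $C^1$ sense, $|b'-b-H|<\epsilon$.
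\end{enumerate}
\end{theorem}

This is also proved in the Appendix.

\section{Polynomial maps and fibrations for fibred links}\label{sec:fibration}

Let $F$ be the fibre surface of $L$ and let $n=b_1(F)$. If $n\le1$, then $L$ is the unknot or a Hopf link, and we take $|x|^2u$, $uv$ or $u\overline v$, where $x=(u,v)\in\CC^2$. From now on $n\ge2$. We may ignore orientations, since we can compose $f$ with reflections of the source and the target.

\subsection{A symmetric function and its marking}

Put $z=u/t$ and $\phi=\arg v$, and define
\begin{equation}\label{eq:a}
a=\frac{\operatorname{Re}\big(v(u^n-t^n)\big)}{(t^2+|u|^2)^n}
=t^{\frac12-n}\sqrt{1-t|z|^2}\;a_0,\qquad
a_0=\frac{\operatorname{Re}\big(e^{\rmi\phi}(z^n-1)\big)}{(1+|z|^2)^n}.
\end{equation}
This function is odd under $\tau(u,v)=(u,-v)$, and $0$ is a regular value. Its critical points in $\{a>0\}$ correspond to those of
\[
\sqrt{1-t|z|^2}\,|z^n-1|\,(1+|z|^2)^{-n}.
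\]
The angular derivative of this expression vanishes only where $z^n$ is real. Differentiating along those rays, we find a maximum at $0$ and one saddle on each ray through an $n$th root of unity. For $t=0$ the saddles have $|z|^n-|z|^{n-2}=2$. All these points are nondegenerate.

So $a$ has the critical points required in Section \ref{sec:heegaard}, with $\bar p_i=\tau p_i$. At $p_i$ we have $z\in K[\rmi]$ by Hensel's lemma, and $v\in\sqrt t\,K$. Hence $p_i$ and $\bar p_i$ are conjugate.

Choose disjoint arcs in $\{a_0\ge0\}\subset\CC\times S^1$, descending in two opposite directions from each $p_i$ to points $m_i^+$ and $m_i^-=\tau m_i^+$ of $\Sigma$. With their $\tau$-images they form a symmetric link $C$ which marks $a$. Let $\alpha$ and $\beta$ be systems that it carries. We write $\Gamma$ for the conic $|\zeta|^2=t$.

\begin{lemma}\label{curves}
For every $\kappa\in\ker\tr$ there is a link $Z_0\cup\dots\cup Z_n$ which marks $a$, carries $\alpha$ and $\kappa\beta$, and has the following properties.
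\begin{enumerate}
\item[(a)] Each $Z_i$ is a nonsingular algebraic curve over $K$, isomorphic to $\Gamma$, with $p_i$ and $\bar p_i$ corresponding to $\zeta=\pm\sqrt t$.
\item[(b)] For $i\ge1$ there is a strip $\{\nu_0=0\}$ along $Z_i$ with $\nu_0\in\mathcal A$. Keeping its tangent planes at the saddles fixed, we can add any number of half twists to it along the arc through $m_i^+$.
\item[(c)] There is an arbitrarily small $c\in\mathcal A$ such that $(a,c)|_{Z_i}$ has no singular points, $c(m_i^+)>0$ and $c(m_i^-)<0$, for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\kappa$ as a product of conjugates of full twists of two strands and their inverses. Replace each twist by a singular braid with one double point, whose two resolutions are that twist and the trivial braid. Insert the result in $C$ between two nearby negative levels of $a_0$, and insert its $\tau$-image at the opposite levels. This gives a symmetric singular link.

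Parametrise each component equivariantly, and approximate it by
\[
z'=A(\zeta^2/t),\qquad \zeta'=\zeta\, E(\zeta^2/t),
\]
where $A$ and $E$ are real rational maps from the unit circle to $\CC$ and to the unit circle. By interpolation we keep the double points and the passage through the critical points at $\zeta=\pm\sqrt t$. We map to $S$ by
\[
(u,v)=\frac{\big(tz',\,(1-t|z'|^2/4)\zeta'\big)}{1+t|z'|^2/4}.
\]
An $O(t)$ change of $A$ makes the curve pass exactly through $p_i$, and hence through $\bar p_i$.

Now add to $z'$ a term $\zeta A_1(\zeta^2/t)$ with $A_1(1)=0$. It has size $\sqrt t$ and is odd under $\tau$. It therefore resolves each double point and its $\tau$-image in opposite ways. We choose $A_1$ so as to obtain the twists in $V_-$, and consequently trivial braids in $V_+$.

Finally, multiply each curve by $q\overline q^{\,-1}$, where $q$ is a generic quaternion-valued polynomial in $\zeta,\overline\zeta$ of large degree, close to $1$ on $\Gamma$ and real at $\pm\sqrt t$. By the usual dimension count for a curve in a threefold, the complexified map becomes proper, injective and immersive on its domain. This proves (a).

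The conormal module of $Z_i$ is projective of rank two over a Dedekind ring. Its determinant is trivial, because $S$ and $\Gamma$ have volume forms. So it has a basis $\nu_1,\nu_2$. Put
\[
\nu_0=\operatorname{Re}\big(\zeta^j(e_0+e_1\zeta)(\nu_1+\rmi\nu_2)\big),\qquad e_0,e_1\in K[\rmi],
\]
with $\zeta$ extended to a regular function on $S$. The linear factor has no zero on $\Gamma$, since $t$ is not a sum of squares in $K$. It lets us choose a tangent plane at $p_i$ on which the Hessian is indefinite in the limit $t=0$. The plane at $\bar p_i$ is then infinitesimally close to its $\tau$-image. Increasing $j$ by one adds a half twist along each arc, which proves (b).

The two points $m_i^\pm$ are conjugate, so they lie on a line $\ell=0$ defined over $K$ in the plane of $\Gamma$. This chord crosses the chord $\operatorname{Im}\zeta=0$. Hence $\operatorname{Im}\zeta/\ell$, which is the projection from an interior point, has no critical points on $\Gamma$. For (c), take $c=\pm\epsilon\,a\operatorname{Im}\zeta/\ell$ on $Z_i$, and extend by the Chinese remainder theorem.
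\end{proof}

\subsection{Handle slides}

\begin{lemma}\label{slides}
With the marking of Lemma \ref{curves}, let $\alpha''\sim\alpha$ and $\beta''\sim\kappa\beta$. There is $b\in\mathcal A$ with $b<0$ such that $h=-a/b$ is a marked function carrying $\alpha''$ and $\beta''$. The saddle values satisfy $|h(p_i)|=|h(\bar p_i)|$ and can be put in any prescribed order. The strips of Lemma \ref{curves} are strips for $h$.
\end{lemma}

\begin{proof}
Start with $b=-1$. By (M1) it is enough to perform the following move: make a given $|h(p_i)|=|h(\bar p_i)|$ the largest saddle value, while still carrying the same two systems. By Lemma \ref{trivial}, we can choose the geometric data for this on one real sphere. Note that $k=-1/|h|$.

Let $W_0$ consist of a narrow piece of the strip along $Z_i$, together with four narrow arms. The arms follow arcs on which $k$ increases, two from $p_i$ and two from $\bar p_i$, up to a level between the saddle values and $k(p_0)$. We choose $W_0$ disjoint from $Z_0$ and from the discs $D_j$, $j\ne i$, on both sides, and so that $h|_{W_0}$ has only the two saddles as critical points. Complete it to a closed surface $W$, the boundary of a thin one-sided collar of $W_0$.

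We use Milnor's rearrangement of critical values \cite{hcob} on $W_0$. Let $\mu:W_0\to[0,1]$ be constant along the trajectories of a gradient-like field, equal to $1$ near $Z_i$ and the four arcs, and equal to $0$ near the sides of $W_0$. Choose a real $\gamma\in(0,1)$ such that $(1-\gamma)k(p_i)$ exceeds all saddle values but lies below the ends of the arms. Choose $g$ with $g'>0$ and $s\le g(s)<0$, such that $g(s)=(1-\gamma)s$ up to just above $k(p_i)$, and $g(s)=s$ near the ends of the arms. Put
\[
H=|a|\,\mu\,\big(g(k)-k\big).
\]
Then $H=-\gamma b$ near $Z_i$ and $b+H<0$. Along trajectories, the derivative of $k+\lambda H/|a|$ is $1-\lambda\mu+\lambda\mu g'(k)>0$ times that of $k$. So Theorem \ref{ridge}(II) applies with $Z=Z_i$.

By (1)--(3), the functions $h_\lambda=-a/(b+\lambda(b'-b))$ are all marked. The strips remain strips, the $D_j$ with $j\ne i$ remain descending discs, and $p_i,\bar p_i$ are the extreme saddles of $h_1$.

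Follow this path with gradient-like fields tangent to the $D_j$. The systems change only by isotopies and by slides of the $i$th curve over the others. Since the $i$th saddles are now extreme, (M1) allows us to undo these changes.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\emph{The model.} Write the open book of $L$ with coordinates $y\in F$ and $\theta\in[-\pi/2,3\pi/2]$. Let $h_F\ge0$ be a Morse function on $F$, vanishing to first order exactly on $\partial F$, with one maximum $y_0$ and $n$ saddles $y_i$ of distinct values. We take the monodromy to be the identity near $\partial F$ and near the $y_i$. Then
\[
h^*=h_F(y)\cos\theta,\qquad Z_i^*=\{y_i\}\times S^1
\]
is a marked function, after smoothing along the page $\theta=-\pi/2$ away from $L$ and the $Z_i^*$. Its points $m_i^+$ lie at $\theta=\pi/2$.

For $i\ge1$, let $e_i$ be a loop through $y_i$ along which $h_F$ increases in both directions to $y_0$. We take the $e_i$ to be radial in a Morse chart at $y_0$ and otherwise disjoint, so that their union is a spine of $F$. The surface $e_i\times S^1$ gives a strip along $Z_i^*$. All of this can be chosen semialgebraic.

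By Waldhausen's theorem \cite{wald}, we may identify the Heegaard splittings of $h^*$ and $a$, together with their marked points. Let $\alpha',\beta'$ be systems carried by $h^*$, and take $g$ and $\kappa$ from Lemma \ref{braid}. Lemmas \ref{curves} and \ref{slides} give $b<0$ such that $h=-a/b$ carries $g\alpha'$ and $g\beta'$, with its critical values ordered like those of $h^*$. Since $g$ extends to the three-sphere preserving $V_\pm$, (M2) shows that $h$ is conjugate to $h^*$.

By Lemma \ref{curves}(b), we can make the algebraic strip along $Z_i$ twist like the model strip on the arc through $m_i^+$. Both strips are two-sided, so on the other arc they differ by full twists. We add these twists to the model strip near $\theta=-\pi/2$, by rotating it within the levels of $h^*$; it keeps its coordinates $(y,\theta)$. The conjugacy can now be adjusted near the $Z_i$ to match the strips.

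By Lemma \ref{trivial}, we may therefore use $(y,\theta)$ as semialgebraic coordinates on $S$. On each side of $\Sigma$, the function $k$ is an increasing function of $|h^*|$.

We use two tests for nonsingularity. Let $X$ be the unit radial field pointing towards $y_0$ in the pages near $Z_0$. It is tangent to $\Sigma$, so $X\log|a|$ is bounded. For a function $f$ put
\[
\Omega f=a\,\partial_\theta f-f\,\partial_\theta a,\qquad Df=Xf-f\,X\log|a|.
\]
Both vanish at any singular point of $(a,f)$. We have $Db\ge0$ near $Z_0$, and $\Omega b>0$ for $\theta\in[-\pi/2,0)\cup(\pi,3\pi/2]$ on the surfaces used below. Take $c$ from Lemma \ref{curves}(c), much smaller than $|b|$. Then $\Omega c>0$ along every $Z_i$.

\emph{A disc of the page.} Let $w_0$ and $w$ be the sums of squares of generators of the ideals of $Z_0$ and of $Z=Z_1\cup\dots\cup Z_n$. For small $\eta\in K$, $\eta>0$, put
\[
\xi=\frac{\eta w^2}{w_0+\eta w^2},\qquad b_1=b+\xi\,(c-b).
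\]
Outside any tube around $Z_0$, we have $b_1\to b$ in $C^2$ as $\eta\to0$. Also $b_1$ and $b$ have the same $2$-jets along $Z$.

At distance $d$ from $Z_0$ we have, with constants independent of $\eta$,
\begin{equation}\label{eq:xi}
X\xi\ge\mathrm{const}\cdot\xi(1-\xi)/d,\qquad \partial_\theta\xi=O\big(\xi(1-\xi)\big).
\end{equation}
Fix a small $\epsilon>0$. In a thin enough tube,
\[
Db_1=(1-\xi)Db+\xi Dc+(c-b)X\xi>0\qquad\text{wherever }\xi\le1-\epsilon.
\]
Where $\xi\geq1-\epsilon$ and $\eta$ is small, $\Omega b_1$ is close to $\Omega c>0$. Hence the singular points of $(a,b_1)$ are exactly the $2n$ saddles.

\emph{The bands of the page.} Let $\Pi_i$ be the union of $e_i\times[-\pi/4,5\pi/4]$ with a narrow piece of the strip along $Z_i$. On $\Pi_i$ we define a function $b^\circ$. It equals $c$ near $Z_i$, and near $Z_0$ it equals
\[
\big(c(y_0,\theta)-\epsilon'\big)\,a(y,\theta)/a(y_0,\theta),
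\]
for a small $\epsilon'>0$. In between we interpolate with weights depending only on $y$. Then $b^\circ>b$ and $\Omega b^\circ>0$ on $\Pi_i$, and $Db^\circ=0$ near $Z_0$.

Choose a cut-off $\varrho:\Pi_i\to[0,1]$ which vanishes near the sides of $\Pi_i$, and equals $1$ near $Z_i$ and for $\theta\in[-\pi/8,9\pi/8]$. We take it nondecreasing in $\theta$ on $[-\pi/2,0]$, nonincreasing on $[\pi,3\pi/2]$, and independent of $y$ near $Z_0$. Then on $\supp\varrho$,
\begin{equation}\label{eq:omega}
\Omega\big(b+\varrho(b^\circ-b)\big)=(1-\varrho)\Omega b+\varrho\,\Omega b^\circ+a(b^\circ-b)\partial_\theta\varrho>0.
\end{equation}

Take $\epsilon\ll\epsilon'$ in the previous step. Let $\Lambda:[0,1]\to[0,1]$ equal $1$ near $0$, vanish on $[1-\epsilon,1]$, and satisfy $-1-2\epsilon\le\Lambda'\le0$. Put
\[
H=\Lambda(\xi)\,\varrho\,(b^\circ-b).
\]
Near $Z$ this is the regular function $c-b$. Near $Z_0$ we have
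\[
D(b_1+H)=\big[c-b+\Lambda'\varrho(b^\circ-b)\big]X\xi+(1-\Lambda\varrho)Db+\xi D(c-b).
\]
The bracket is at least $\epsilon'/2$ there. By (\ref{eq:xi}), both $Db_1$ and $D(b_1+H)$ are positive on $\supp H$ in a thin tube around $Z_0$.

Outside this tube, and for small $\eta$, the pair $(a,b_1+H)$ is nonsingular on $\supp H$ by (\ref{eq:omega}). The pair $(a,b_1)|_{\Pi_i}$ is singular there only at the saddles, because $h_F$ increases along $e_i$ away from $y_i$.

Truncate the $\Pi_i$ just beyond $\supp H$. They become disjoint embedded surfaces, and we complete them to a closed surface $W$ using thin collars, as before. Theorem \ref{ridge}(I), applied to $b_1$, gives $b'\in\mathcal A$ such that $(a,b')$ has no singular points.

\emph{The link.} The surface $F'=\Sigma\cap\{b'\ge0\}$ is a page of the open book $\arg(a+\rmi b')$, and $\Sigma$ is its double. So $F'$ is connected and has the same Euler characteristic as $F$.

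On the closed page $\theta=-\pi/2$ we have $b_1+H<0$, since $c(m_i^-)<0$. By (3), $F'$ lies in the interior of $F=F\times\{\pi/2\}$.

On this page $b^\circ>0$, because $\Omega b^\circ>0$. Along the $e_i$, the function $b_1+H$ is close to $\xi c+(1-\xi)b^\circ$, and so is positive. Also $b_1>0$ on the disc $\{\xi\ge1-2\epsilon\}$. By (3) again, $F'$ contains a spine of $F$.

A connected subsurface which contains a spine and has the same Euler characteristic is a regular neighbourhood of that spine. Hence $\partial F'$ is isotopic to $L$, and Lemma \ref{poly} completes the proof. \qed

\section{Discussion}\label{sec:discussion}

Theorem \ref{main} combines the two properties studied in \cite{bdfk}, a fibration by the argument and a weakly isolated singularity, and establishes them for all links for which this is possible. Unlike the lemniscate polynomials, our maps are not semiholomorphic, and we have no useful bound on their degree.

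The conjecture of Benedetti and Shiota remains open. It asks that $f$ have no critical points off its nodal set near the origin. Since $\arg f$ has none, any such point of our maps is a critical point of $|f|$ on a level set of $\arg f$. We lose control of $|f|$ in Lemma \ref{poly}, where we multiply by a denominator that is very small along the thin layers of the construction. Thus there is no obstruction to the conjecture coming from the nodal set or the phase, and what is missing is control of the modulus.

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{trivial}}

We use the theorem of Coste and Shiota \cite{cs}, in the form for manifolds with boundary \cite{fks} and of class $C^r$ \cite{escribano}. It says that a proper semialgebraic submersion onto an open box, which is also a submersion on the boundary, is semialgebraically trivial.

Let $s$ be the parameter and fix a value $s_0$. Apply the Morse lemma with parameters and the tubular neighbourhood theorem, and rescale by semialgebraic functions of $s$. We may then assume that the critical values are constant, and that the family is trivial on a neighbourhood $N$ of the link, strips included. We take $N$ to consist of the usual boxes around the critical points, joined by tubes which meet the levels in discs.

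Cut the complement of $N$ along the levels bounding the boxes. Each piece is a bundle of compact surfaces over an interval of levels. The quoted theorem, applied to $(h_s,s)$, gives level-preserving diffeomorphisms from the piece at $s_0$ to the piece at $s$, equal to the identity for $s=s_0$.

On a common face, two of these trivialisations differ by a semialgebraic family of diffeomorphisms $g_s$ with $g_{s_0}=\mathrm{id}$. Inserting the isotopy $g_{s_0+\lambda(s-s_0)}$, $0\le\lambda\le1$, in a collar makes them agree. We do this first for the faces adjacent to $N$ and then for the level faces, and smooth the seams.

For the last statement, approximate the smooth conjugacy by a semialgebraic diffeomorphism respecting the link, the critical points and the strips. Then apply the first statement to the segment between the two resulting nearby functions. \qed

\subsection{Thin ridges}

Put $B(s)=1/(1+s^4)$. Let $W=\{\varphi=0\}$ be a regular hypersurface, transverse to $\Sigma$, in a compact manifold of any dimension. We call a critical point on $W$ \emph{concave} if its Hessian is nondegenerate on $TW$ and negative on the orthogonal complement of $TW$ with respect to the Hessian.

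\begin{lemma}\label{thin}
Let $x_\eta$ be a semialgebraic arc of singular points of $(a,b+A\,B(\varphi/\eta))$. Suppose that $x_\eta\to x\in W$ and $B(\varphi(x_\eta)/\eta)\to\mu$ as $\eta\to0$.
\begin{enumerate}
\item[(i)] The point $x$ is singular for $(a,b+\mu A)|_W$. If $A(x)\ne0$, then $\mu\in\{0,1\}$.
\item[(ii)] If $a(x)\ne0$, $A(x)>0$, and $x$ is a concave critical point of $(b+\mu A)/|a|$, then $x_\eta=x$ for small $\eta$.
\end{enumerate}
The functions $b$ and $A$ may also depend on a parameter $\lambda_\eta\in[0,1]$. In that case (ii) holds if, for all parameter values, $A\geq0$ near $x$ and $x$ is critical for both $b/|a|$ and $A/|a|$.
\end{lemma}

\begin{proof}
The singularity condition reads
\[
db+B\,dA+\eta^{-1}AB'\,d\varphi=c\,da,\qquad b+AB=ca.
\]
The constant $c$ is bounded. If $a(x)=0$, we see this by applying the first equation to a vector tangent to the levels of $\varphi$ and transverse to $\Sigma$. The tangential part now gives the first claim. The normal part shows that $AB'/\eta$ is bounded, which gives the second.

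For (ii), divide $b$ and $A$ by $|a|$. Use coordinates $z$ centred at $x$, with $\varphi$ as one of them, and let $Q$ be the Hessian. The equation becomes
\[
Qz+o(|z|)+O(|B-\mu|)=M\varphi\,d\varphi,\qquad M\varphi^2=4AB(1-B),\qquad M\ge0.
\]
By concavity, the matrices $Q-M\,d\varphi\otimes d\varphi$ have uniformly bounded inverses. Hence $|z|$ and $|M\varphi|$ are $O(|B-\mu|)$. Since $\mu\in\{0,1\}$, we have $B(1-B)\ge|B-\mu|/2$. As $\varphi\to0$, this forces $B=\mu$, and then $z=0$.

In the case with a parameter, $dA(x)=0$. The term $O(|B-\mu|)$ is then $o(|z|)$, and $z=0$ follows at once.
\end{proof}

\subsection{Descent from a finite cover}

Let $\mathcal B$ be a finite $\mathcal A$-algebra whose $R$-points $Y$ form finitely many disjoint sheets over $S$, and which is \'etale at these points. Let $\varphi\in\mathcal B$. Suppose that $\{\varphi=0\}\subset Y$ is a regular level surface which projects injectively onto $W'\subset S$. We identify neighbourhoods of these two surfaces, and write $d$ for the distance to $W'$.

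Call $x\in W'$ \emph{bad} if $\varphi$ also vanishes at a non-real point above $x$. We assume that there are finitely many bad points.

\begin{lemma}\label{descent}
Let finitely many quotients $f$ of elements of $\mathcal B$ be given, whose denominators do not vanish on $W'$. For every large integer $M$ and all small $\delta\in K$, $\delta>0$, there are functions $\hat f,\psi\in\mathcal A$ with $\psi\ge0$, such that:
\begin{itemize}
\item $\hat f-f\to0$ in $C^2$ on $U=\{d\le\delta^4\}$ as $\delta\to0$, and $\hat f-f=O(\delta^M)$ on $W'$;
\item $\psi\le t$ outside $U$, and $\psi\ge1/t$ on $\{d\le\delta^{M-1}\}$.
\end{itemize}
\end{lemma}

\begin{proof}
A point of $\{\varphi=0\}\subset Y$ has the same residue field as its image $x$. Otherwise its conjugate would be a second such point above $x$. This is where we need $K$ to contain the odd roots of $t$. Since $\mathcal B$ is \'etale there, finitely many jets of $f$ at points of $W'$ can be interpolated by an element of $\mathcal A$.

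If $x\in W'$ is not bad, Nakayama's lemma shows that $\mathcal A\to\mathcal B/(\varphi^3)$ is surjective locally at $x$. Taking a sum of squares of generators of the ideal of denominators of $f$, we get
\[
ef=f_1+\varphi^3f_2.
\]
Here $e,f_1\in\mathcal A$, the function $f_2$ is defined near $W'$, and $e$ vanishes on $W'$ only at bad points.

Let $f_0\in\mathcal A$ agree with $f$ to very high order at those zeros of $e$. By the \L ojasiewicz inequality, the $2$-jet of $f_0-f$ is $O(e^{2M+6})$ along $W'$. Put
\[
E=\Big(\frac{\delta}{e^2+\delta}\Big)^M,\qquad \hat f=Ef_0+\frac{1-E}{e}\,f_1\in\mathcal A.
\]
Then
\[
\hat f-f=E(f_0-f)-\varphi^3f_2\,(1-E)/e.
\]
The derivatives of $E$ and of $(1-E)/e$ up to order two are $O(\delta^{-3})$. Both estimates for $\hat f$ follow.

Choose nonnegative $q,e_0\in\mathcal A$ whose zero sets are the supports of $\mathcal B/(\varphi)$ and of the cokernel of $\mathcal A\to\mathcal B/(\varphi)$. Then $e_0$ vanishes on $\{q=0\}\setminus W'$ and has finitely many zeros on $W'$. Let $e_1\in\mathcal A$, $e_1\geq0$, vanish exactly at these. For some $j$, the \L ojasiewicz inequality gives
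\[
(de_0)^j=O(q),\qquad d^j=O(e_1),\qquad e_1^j=O(d+e_0).
\]
Put
\[
\psi=\delta^{4j+1}\Big(\frac{e_0^j}{q+\delta^N}+\frac1{e_1+\delta^N}\Big).
\]
Outside $U$ we have $\psi=O(\delta)$.

Now let $d\le\delta^{M-1}$, with $M\gg N\gg j$, so that $q\le\delta^N$. If $e_1\le\delta^{4j+2}$, the second term is at least $1/(2\delta)$. Otherwise $e_0\ge\delta^{(4j+2)j+1}$, and the first term is at least $1/\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{ridge}}

\emph{Step 1: cut-offs.} For $\psi\ge0$ and $m\in\mathbb N$, put $\omega_m(\psi)=\psi^m/(1+\psi^m)$. As $m\to\infty$, this tends in $C^2$ to $0$ on $\{\psi\le t\}$ and to $1$ on $\{\psi\ge1/t\}$. In the remaining \emph{transition zone} we have $|d\omega_m|\le t^{-2}|d\psi|$ for every $m$, because $m<1/t$.

Call $\psi$ \emph{harmless} for a function $A$ on a surface if $(a,b+\omega A)$, restricted to the surface, is nonsingular in the transition zone for every $1$-jet $\omega$ with $0\le\omega\le1$ and $|d\omega|\le t^{-2}|d\psi|$. This condition is open.

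Perturb $W$ away from $\supp H$ so that the singular points of $(a,b)|_W$ outside $P$ are finite in number and avoid the Zariski closure of $\supp H$ over $K$. Their conjugates then avoid $\supp H$ too. So there is $\psi_1\in\mathcal A$, $\psi_1\geq0$, which vanishes at these points and exceeds $1/t$ on $\supp H$. It is harmless for $H$.

Since $dH=0$ wherever $H=0$, the function $A=H$ has the following property on $W\cap\{\psi_1\ge t\}$.
\begin{quote}
$(*)$ Suppose that $x$ is singular for $(a,b+\mu A)$ restricted to the surface, with $\mu\in[0,1]$. Then $A(x)>0$. In case (I) we have $\mu\ne1$, and $x\in P$ if $\mu=0$. In case (II) we have $x\in P$.
\end{quote}
This survives small $C^2$ perturbations of $W$ and $A$ which preserve their $1$-jets at $P$.

\emph{Step 2: Nash data.} Extend $H$ to $S$ so that it equals $H_0$ near $Z$. Write $\nu=\nu_0+w^lf_1$ and $H=H_0+w^lf_2$, with $l$ large, and approximate the $f_i$ by Nash functions on $S$.

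These come from Nash functions on a real punctured ball, which $\iota(x)=(x,1/|x|^2)$ embeds in $\RR^5$ as a closed set. Semialgebraic $C^r$ functions on $\RR^5$ can be approximated in $C^r$ by Nash functions, within any positive continuous semialgebraic error \cite{shiota}. So we may take $f_i=F_i\circ\iota$ with $F_i$ Nash on $\RR^5$.

Now replace $\iota$ by the regular map
\[
\Psi=\frac{w}{w+\delta_0}\,\iota,
\]
which collapses $Z$ to the origin. The derivatives of order $j$ of $F_i\circ\Psi-F_i\circ\iota$ are $O(\delta_0/(w+\delta_0)^{j+1})$. Because of the factor $w^l$, the functions $\nu$ and $H$ change by $O(\delta_0)$ in $C^{l-1}$. We keep the names $\nu$, $H$ and $W$ for the new data.

\emph{Step 3: a cover which is trivial over $Z$.} We follow the description of Nash functions by Artin and Mazur \cite[Section 8.4]{bcr}. Let $B_1$ be the integral closure of the polynomial ring of $\RR^5$ in the field generated by the coordinates and the $F_i$. Its elements are Nash functions, so they define a section over $\RR^5$.

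At a point of this section, the completed local ring of $B_1$ is a five-dimensional domain which maps onto a power series ring in five variables. It is therefore equal to that ring. Hence $B_1$ is \'etale along the section, the section is open and closed among the real points, and the $F_i$ are regular along it.

By Mostowski's separation theorem \cite[Section 2.7]{bcr}, there is a function $\sum P_i\sqrt{Q_i}$ which is positive on the section and negative at all other real points. Here $P_i,Q_i\in B_1$, and each $Q_i$ is $1$ plus a sum of squares. Adjoin elements satisfying
\[
T_i^4=Q_i,\qquad T_0^2=\sum P_iT_i^2.
\]
The real points of the resulting finite algebra are finitely many copies of the section, indexed by the signs of the $T_i$, and the algebra is \'etale at them.

Pull this algebra back by $\Psi$. We obtain a finite $\mathcal A$-algebra $\mathcal B$ whose $R$-points $Y$ consist of sheets $Y_1,\dots,Y_N$ over $S$. The functions $\nu$ and $H$ are quotients of elements of $\mathcal B$, with denominators that do not vanish on $Y$.

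Over $Z$ the fibre is constant and defined over $\RR$. So there is $\chi\in\mathcal B$ which, over $Z$, equals $1$ on $Y_1$ and $0$ at every other real or complex point. Taking a linear combination of the $T_i$ with rapidly increasing coefficients, and subtracting a constant, we also get $T\in\mathcal B$ which separates the sheets everywhere and vanishes on $Y_1$ over $Z$.

Since $\Psi$ is a multiple of $w$, the functions $T$ and $1-\chi$ are locally multiples of $w$ on $Y_1$. On the other sheets, $\chi$ is locally a multiple of $w$.

\emph{Step 4: cutting all copies but one.} For small $\delta_1$ put
\[
\sigma=\frac{(w+\chi^2)^2}{(w+\chi^2)^2+\delta_1^4(1-\chi)^4},\qquad A=\sigma H.
\]
As $\delta_1\to0$, we have $\sigma\to1$ in $C^2$ on $Y_1$, and also on the other sheets away from $Z$. On $Y_1$ we have $\sigma=1+O(w^4)$. Thus $(*)$ holds on the copy of $W$ in $Y_1$.

On any other copy of $W$, near $Z$ we can write $(w+\chi^2)/(1-\chi)^2=y^2$, where $y$ is a defining function for $Z$ in $W$. Then $\sigma=1-B(y/\delta_1)$, and
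\[
-(b+\lambda A)=-(b+\lambda H)+\lambda H\,B(y/\delta_1).
\]
Apply Lemma \ref{thin} to this expression on the surface $W$, with hypersurface $Z$. We take $\lambda=1$ in case (I), and all $\lambda\in[0,1]$ in case (II).

By (i) and the hypotheses on $Z$, singular points near $Z$ can only accumulate at $P$. There $-k|_W$ is concave with respect to $Z$, so by (ii) they lie in $P$. Also $A>0$ near $Z$, except on $Z$ itself, where $A$ and $dA$ vanish. Hence for small $\delta_1$, property $(*)$ holds on these copies away from $P$.

To remove the copies of $P$, put $\psi_2=(w+\chi^2)/\delta_2^2$ with $\delta_2$ small. It exceeds $1/t$ on $Y_1$. On the other copies of $W$, its transition zone has $|y|$ comparable to $\delta_2$. There $\omega A$ is $O(\delta_2^3)$ in $C^1$, while the $1$-jet of $(a,b)|_W$ is at distance at least $\mathrm{const}\cdot\delta_2$ from being singular. So $\psi_2$ is harmless.

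\emph{Step 5: separating the copies.} For small $\delta_3$, the zero set of $\varphi=\nu-\delta_3T$ in $Y$ projects onto $N$ disjoint surfaces $W_1,\dots,W_N$ close to $W$. The first contains $Z$ and is tangent to $W$ along it. The others miss $Z$.

Add to the numerator of $\varphi$ a much smaller element of the ideal $(w,1-\chi)$, chosen from the span of $w$ and $1-\chi$ times a set of module generators of $\mathcal B$. Over a point outside $Z$, such elements take arbitrary values at a real and a non-real point. The vanishing of $\varphi$ at both is therefore three real conditions on a point of $S$. Over $Z$, vanishing at a non-real point is two conditions on a curve.

So for coefficients outside a proper algebraic set there are finitely many bad points. Such coefficients can be chosen small and in $K$.

The functions $(\varphi-\nu_0)/w$, $(H-H_0)/w$ and $(\chi-1)/w$ are regular near all the $W_j$. Applying Lemma \ref{descent} to them, we obtain $\hat\varphi,\hat H,\hat\chi\in\mathcal A$, congruent modulo $w$ to $\nu_0,H_0,1$ and $C^2$-close to $\varphi,H,\chi$ on $U$. We also obtain a cut-off function, which we call $\psi_3$.

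The surface $\hat W=\{\hat\varphi=0\}\cap U$ is $C^2$-close to $\bigcup W_j$, contains $Z$, and lies in the interior of $\{\psi_3\ge1/t\}$. Define $A$ and $\psi_2$ by the previous formulas, using $\hat H$ and $\hat\chi$. They are now regular on $S$.

By openness, $\psi_1$ and $\psi_2$ are harmless on $\hat W$, and $(*)$ holds on $\hat W\cap\{\psi_1,\psi_2\ge t\}$. At $P$, the $1$-jet of $A$ is that of $H_0$.

\emph{Step 6: the function.} Put
\[
b'=b+A\,B(\hat\varphi/\eta)\,\omega_m(\psi_1)\,\omega_m(\psi_2)\,\omega_m(\psi_3).
\]
We choose $\eta$ small, and then $m$ large. We examine the singular points in three regions.

In the transition zones there are none, for all small $\eta$ and uniformly for large $m$. Near $\hat W$ this follows from harmlessness, by differentiating along the levels of $\hat\varphi$. Away from $\hat W$, the added term tends to $0$ in $C^1$ with $\eta$.

Where all $\psi_i\ge1/t$, the function $b'$ tends in $C^2$ to $b+A\,B(\hat\varphi/\eta)$ as $m\to\infty$. We apply Lemma \ref{thin} and $(*)$ to this limit, noting that the points of $P$ are concave for $k$ with respect to $\hat W$.
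\begin{itemize}
\item In case (I), an arc of singular points must have $\mu=0$ and tend to $P$. By (ii) it is constant. This is impossible, since $B=1$ on $P$. So there are no singular points for small $\eta$.
\item In case (II), we use the amplitudes $\lambda A$ with $\lambda\in[0,1]$. Every arc of singular points tends to $P$, and is constant by (ii). At $P$, the Hessian is close to $1-\lambda\gamma$ times that of $k$, so it is nondegenerate.
\end{itemize}

Where some $\psi_i\le t$, the function $b'$ tends to $b$ in $C^2$ as $m\to\infty$. This region contains all singular points of $(a,b)$ outside $P$ in its interior, and no point of $P$.

It remains to fix the $1$-jets. At the singular points of $(a,b)$, the $1$-jet of $b'$ tends to that of $b$, or of $b+H_0$ on $P$. By the Chinese remainder theorem, we can make these jets exact by adding a small element of a fixed finite-dimensional subspace of $\mathcal A$. Statements (I) and (II) now follow from the stability of nondegenerate critical points.

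Properties (1)--(3) are immediate from the formula for $b'$. For the surface in (3) we take the component of $\hat W$ close to $W_1$. \qed

\end{document}
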